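\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\real}{Re}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\indc}[1]{\mathbf{1}\{#1\}}
\newcommand{\inn}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[The BBP transition for random band matrices]{A short proof of the BBP transition for deformed random band matrices}
\author{Claude}
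\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Au's theorem that finite-rank perturbations of random periodic band matrices of band width $b_N \gg N^\varepsilon$ undergo the eigenvalue/eigenvector BBP transition almost surely. A single count of walks controls both the norm of the band matrix and its mean spectral measure in every direction. Beyond linear algebra and elementary probability, the only input is Talagrand's inequality for convex functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A low-rank signal added to a large random matrix becomes visible in the extremal eigenvalues and eigenvectors once its strength passes a threshold. This is the BBP transition, found for sample covariance matrices in \cite{BBP05} and developed for additive perturbations of mean-field ensembles in \cite{Pec06,CDMF09,BGN11,Cap13}. Random band matrices are far from mean-field, since almost all of their entries may vanish. Au \cite{Au23} showed that they nevertheless undergo the same transition. His model is the following.

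\begin{defn}[Random band matrix]\label{defn:rbm}
Fix $\sigma > 0$. For each $N$, let $\mbf{X}_N$ be an $N \times N$ Hermitian matrix whose entries on and above the diagonal are independent. Suppose that $\E[\mbf{X}_N(i,j)] = 0$ and $\E[|\mbf{X}_N(i,j)|^2] = \sigma^2$ for $i < j$, and that
\begin{equation}\label{eq:moments}
  \sup_{N}\,\max_{i \leq j}\, \E[|\mbf{X}_N(i,j)|^p] < \infty, \qquad \forall p \in \N.
\end{equation}
Given integers $b_N \geq 0$, put $\xi_N = \min\{2b_N+1, N\}$. The \emph{periodic random band matrix of band width $b_N$} has entries
\[
  \mbf{\Xi}_N(i,j) = \xi_N^{-1/2}\, \mbf{X}_N(i,j)\, \indc{\min(|i-j|, N - |i-j|) \leq b_N}.
\]
\end{defn}

Let $\mbf{A}_N$ be a deterministic Hermitian matrix of fixed rank $r$ whose nonzero eigenvalues $\theta_1 \leq \cdots \leq \theta_r$ do not depend on $N$. Write $P_\theta$ for the orthogonal projection onto $\ker(\theta \mbf{I}_N - \mbf{A}_N)$, and let $L = \#\{s : \theta_s > \sigma\}$. The spiked matrix $\mbf{M}_N = \mbf{\Xi}_N + \mbf{A}_N$ has eigenvalues $\lambda_1(\mbf{M}_N) \leq \cdots \leq \lambda_N(\mbf{M}_N)$, and $\mbf{m}_N^{(k)}$ denotes any unit eigenvector for $\lambda_k(\mbf{M}_N)$. At the upper edge of the spectrum, the transition consists of three statements about each fixed $k \geq 1$ as $N \to \infty$.
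\begin{enumerate}[leftmargin=*, label=(B\arabic*)]
\item \label{B_values} If $k \leq L$, then $\lambda_{N+1-k}(\mbf{M}_N) \to \theta_{r+1-k} + \sigma^2/\theta_{r+1-k}$. If $k > L$, then $\lambda_{N+1-k}(\mbf{M}_N) \to 2\sigma$.
\item \label{B_aligned} If $k \leq L$, then for every $s \in [r]$,
\[
  \norm{P_{\theta_s} \mbf{m}_N^{(N+1-k)}}^2 \to \indc{\theta_s = \theta_{r+1-k}} \left(1 - \frac{\sigma^2}{\theta_s^2}\right).
\]
\item \label{B_orthogonal} If $k > L$, then $\norm{P_{\theta_s} \mbf{m}_N^{(N+1-k)}} \to 0$ for every $s \in [r]$.
\end{enumerate}
The transition at the lower edge consists of the same statements for $-\mbf{M}_N = -\mbf{\Xi}_N - \mbf{A}_N$. Together they contain the properties called (S1), (S3), and (S4) in \cite{Au23}.

\begin{thm}[{\cite[Theorem 1.3]{Au23}}]\label{thm:main}
Suppose that $b_N \gg N^\varepsilon$ for some $\varepsilon > 0$. Then, almost surely, \ref{B_values}--\ref{B_orthogonal} hold at both edges of the spectrum of $\mbf{M}_N$.
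\end{thm}

The original proof rests on an isotropic global law, which says that the spectral measure of $\mbf{\Xi}_N$ in any deterministic direction is asymptotically semicircular. Its main step is a combinatorial estimate for central moments of every order. The proof also imports the convergence of $\norm{\mbf{\Xi}_N}$ from \cite{BvH24}, the limiting spectral measure of a spiked Wigner matrix from \cite{Noi21}, and a perturbation argument for repeated spikes from \cite{Cap13}. Related theorems for more general variance profiles were later proved by free probability \cite{BCSvH24} and by ribbon graph expansions \cite{GLZ24}.

The closest work, and the simplest earlier approach that we know, is that of Geng, He, Liu, and Zou \cite{GHLZ26}. They bound the norm through a moment estimate of Lata{\l}a, van Handel, and Youssef \cite{LvHY18}, quote a semicircle law, replace Au's central moment count by the resampling inequality of \cite{BBLM05}, and locate the outliers with Rouch\'e's theorem. Their theorem allows general stochastic variance profiles under sharp sparsity conditions. It concerns eigenvalues only, and under \eqref{eq:moments} it gives convergence in probability.

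Here we prove all of Theorem \ref{thm:main} without quoting any theorem about random matrices. Take $\sigma = 1$, and let $\mbf{H}_N$ be a truncation of $\mbf{\Xi}_N$. There are three steps.
\begin{enumerate}[leftmargin=*, label=(\roman*)]
\item One count of walks shows that $\E[\mbf{H}_N^p]$ is close in operator norm to a scalar, the $p$th moment of the semicircle law. For $p \asymp \log^2 N$, this bounds $\norm{\mbf{H}_N}$. For fixed $p$, it identifies the mean spectral measure in every direction.
\item To the right of the spectrum, a quadratic form of the resolvent is a maximum of affine functions of the matrix. Talagrand's inequality therefore gives its concentration directly, and no variance or higher central moment has to be estimated.
\item Sylvester's law of inertia counts the outliers, and one identity gives all of the eigenvector limits. Repeated and critical spikes need no separate treatment.
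\end{enumerate}

\begin{rem}\label{rem:credit}
The individual devices are not new. The marking of steps in (i) is that of F\"uredi and Koml\'os \cite{FK81} (see also \cite{Vu07}), and for fixed $p$ the resulting estimate is essentially the one-matrix case of \cite[Lemma 3.1]{Au23}. Applying Talagrand's inequality to a convex Lipschitz extension of the resolvent form, as in (ii), is an idea of Augeri \cite{Aug16}, who used it for Wigner matrices; see \cite{GZ00} for the earlier case of linear statistics. The reduction to an $r \times r$ matrix in (iii) follows \cite{BGN11}, as does that of \cite{GHLZ26}, and the count by inertia is the Birman--Schwinger principle. Our contribution is to combine them so that one elementary estimate supplies everything the theorem needs from random matrix theory. We do not reprove the multi-matrix isotropic law of \cite{Au23} or the sharp thresholds of \cite{GHLZ26}.
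\end{rem}

\begin{rem}\label{rem:regular}
The band enters the proof only as a regular graph of degree at least $N^\varepsilon$. Hence the proof also covers the $k_N$-sparse Wigner matrices of \cite[Remark 1.6]{Au23}.
\end{rem}

\section{Background}\label{sec:background}

We write $\norm{\cdot}$ for the Euclidean norm and the operator norm. For a Hermitian matrix $\mbf{B}$ and a unit vector $\mbf{x}$, the \emph{spectral measure} $\mu_{\mbf{B}}^{\mbf{x}}$ is the probability measure defined by $\int f \, d\mu_{\mbf{B}}^{\mbf{x}} = \inn{f(\mbf{B})\mbf{x}}{\mbf{x}}$.

Let $\mu(dt) = \frac{1}{2\pi}\sqrt{4-t^2}\,dt$ be the semicircle law on $[-2,2]$. Its $p$th moment $\gamma_p \leq 2^p$ vanishes for odd $p$ and counts the rooted plane trees with $p/2$ edges for even $p$. For $z > 2$, put
\begin{equation}\label{eq:gh}
  g(z) = \int \frac{\mu(dt)}{z-t} = \frac{z - \sqrt{z^2-4}}{2}, \qquad
  h(z) = \int \frac{\mu(dt)}{(z-t)^2} = \frac{g(z)^2}{1-g(z)^2}.
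\end{equation}
The function $g$ decreases from $1$ to $0$ on $(2,\infty)$, and $g(\theta + 1/\theta) = 1/\theta$ for $\theta > 1$.

We use Talagrand's inequality \cite{Tal95} in the following form \cite[Theorem 2.1.13]{Tao12}.

\begin{prop}[Talagrand]\label{prop:talagrand}
Let $Y = (Y_1, \ldots, Y_n)$ have independent complex coordinates with $|Y_i| \leq K$. If $F: \C^n \to \R$ is convex and $\Lambda$-Lipschitz for the Euclidean norm, then
\[
  \pr\big(|F(Y) - \E[F(Y)]| \geq \eta\big) \leq C \exp\big(-c\eta^2/(K\Lambda)^2\big), \qquad \forall \eta > 0,
\]
where $C, c > 0$ are absolute constants.
\end{prop}

\section{Proofs of the main results}\label{sec:proofs}

By scaling, we may take $\sigma = 1$. We work under the hypothesis of Theorem \ref{thm:main}, with $\varepsilon < 1$, and we usually omit the subscript $N$. Let $\Gamma$ be the graph on $[N]$ that joins distinct indices at periodic distance at most $b_N$. It is regular of degree $d = \xi_N - 1$, and $d \geq N^\varepsilon$ for large $N$.

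\subsection{The isotropic global law}\label{sec:isotropic}

We begin with bounded entries.

\begin{lemma}[Walk count]\label{lem:walks}
Let $\mbf{H}$ be Hermitian, with $\mbf{H}(i,j) = Y_{ij}/\sqrt{d}$ on the edges of $\Gamma$ and zeros elsewhere. Suppose that the $(Y_{ij})_{i<j}$ are independent and centered, with $\E[|Y_{ij}|^2] = 1$ and $|Y_{ij}| \leq K$. If $p \geq 1$ and $\delta := p^4K/\sqrt{d} \leq 1/2$, then
\[
  \norm{\E[\mbf{H}^p] - \gamma_p \mbf{I}} \leq 3 \cdot 2^p \delta.
\]
\end{lemma}

\begin{proof}
The norm of a Hermitian matrix is at most its largest absolute row sum, so we fix a row $i$. The entry $\E[\mbf{H}^p](i,j)$ is the sum of the weights $\E[\prod_{t=1}^p \mbf{H}(w_{t-1}, w_t)]$ of the walks $i = w_0, \ldots, w_p = j$ in $\Gamma$. A walk that crosses some edge exactly once has weight zero, and we discard it. For any other walk, the edges along which it first reaches its vertices form a tree $T$ rooted at $i$, say with $q$ edges. Mark the first crossing of each edge of $T$ by $+$, the second crossing by $-$, and the remaining $n = p - 2q$ steps by $0$.

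The \emph{shape} of the walk is obtained by renaming its vertices $0, 1, \ldots, q$ in order of appearance. At most $d^q$ walks from $i$ have a given shape. Bounding each factor marked $0$ by $K/\sqrt{d}$ shows that each of them has weight at most $d^{-q}(K/\sqrt{d})^n$ in modulus. Thus a shape contributes at most $(K/\sqrt{d})^n$ to the row sum.

If $n = 0$, the walk goes around $T$, crossing each edge once in each direction. It ends at $i$ and has weight exactly $d^{-q}$. There are $\gamma_p$ such shapes, and each is realized by between $(d-q)^q$ and $d^q$ walks. These walks therefore contribute $\gamma_p$ to the diagonal entry, up to an error of at most $\gamma_p q^2/d \leq 2^p\delta$.

We claim that there are at most $2^p p^{4n}$ shapes for each $n \geq 1$. The steps marked $0$ cut the walk into at most $n+1$ \emph{runs} of steps marked $\pm$, and each run moves along $T$. Relative to a given run, call a vertex \emph{old} if it has been visited by the time the run starts, and \emph{new} otherwise. Record the sequence of marks, the endpoint of each step marked $0$, and the last old vertex visited by each run. Since $q + 1 \leq p$, there are at most $2^p p^n \cdot p^n \cdot p^{n+1} \leq 2^p p^{4n}$ records.

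The record determines the shape, one step at a time. A step marked $+$ goes to the next unused name, and the endpoint of a step marked $0$ is recorded. A step marked $-$ cannot go from a vertex to a new child of that vertex: the current run would already have crossed that edge on the way down and again on the way back. So from a new vertex it goes to the parent, and from an old vertex it goes to an old vertex. Within a run, the steps of the latter kind use distinct edges of $T$. Each starts where the previous one ended, because an excursion into new vertices returns to the old vertex that it left. They therefore trace the unique path, in the part of $T$ already known, from the start of the run to its recorded last old vertex. This proves the claim.

The absolute sum of row $i$ of $\E[\mbf{H}^p] - \gamma_p\mbf{I}$ is thus at most $2^p\delta + \sum_{n \geq 1} 2^p\delta^n \leq 3 \cdot 2^p\delta$.
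\end{proof}

From now on, $K = d^{1/4}$, and $\mbf{H}$ is the matrix built as in Lemma \ref{lem:walks} from the variables $Y_{ij}$ obtained by centering $\mbf{X}(i,j)\indc{|\mbf{X}(i,j)| \leq K/4}$ and scaling it to unit variance. By \eqref{eq:moments} and $K \geq N^{\varepsilon/4}$,
\begin{equation}\label{eq:tails}
  \max_{i \leq j}\, \E\big[(1 + |\mbf{X}(i,j)|^2)\indc{|\mbf{X}(i,j)| > K/4}\big] = O(N^{-4}).
\end{equation}
The truncated variables thus have mean $O(N^{-4})$ and variance $1 + O(N^{-4})$. In particular, for large $N$, the $Y_{ij}$ are well defined and $|Y_{ij}| \leq K$.

\begin{lemma}[Norm]\label{lem:norm}
Almost surely, $\limsup_N \norm{\mbf{H}} \leq 2$ and $\norm{\mbf{\Xi} - \mbf{H}} \to 0$.
\end{lemma}

\begin{proof}
Take $p = 2\lceil \log^2 N \rceil$, so that $\delta = p^4 d^{-1/4} \to 0$. For $\eta > 0$ and large $N$, Lemma \ref{lem:walks} gives
\[
  \pr(\norm{\mbf{H}} \geq 2 + \eta) \leq (2+\eta)^{-p}\, \E[\Tr(\mbf{H}^p)] \leq 3N(1 + \eta/2)^{-p}.
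\]
This is summable in $N$, and the Borel--Cantelli lemma gives the first claim. By \eqref{eq:tails} and the same lemma, almost surely all entries of $\mbf{X}$, including the diagonal ones, have modulus at most $K/4$ for large $N$. Then $|\mbf{X}(i,j) - Y_{ij}| = O(N^{-3})$ on the edges of $\Gamma$, so
\[
  \norm{\sqrt{\xi_N/d}\; \mbf{\Xi} - \mbf{H}} \leq K/\sqrt{d} + O(N^{-2}) \to 0.
\]
The second claim follows because $\xi_N/d \to 1$.
\end{proof}

\begin{prop}[Isotropic global law]\label{prop:isotropic}
Fix $\ell \geq 1$, and let $\mbf{U} = \mbf{U}_N$ be deterministic $N \times \ell$ matrices with orthonormal columns. Almost surely, for every function $f$ that is continuous on a neighborhood of $[-2,2]$,
\[
  \mbf{U}^* f(\mbf{\Xi}) \mbf{U} \to \Big(\int f \, d\mu\Big) \mbf{I}_\ell.
\]
\end{prop}

\begin{proof}
By polarization and Lemma \ref{lem:norm}, it suffices to show that $\mu_{\mbf{\Xi}}^{\mbf{x}} \to \mu$ weakly almost surely for any deterministic unit vectors $\mbf{x} = \mbf{x}_N$. Fix an integer $z \geq 4$. For Hermitian $\mbf{B}$, define
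\[
  F(\mbf{B}) = \max_{\norm{\mbf{v}} \leq 1} \big\{ 2\real\inn{\mbf{x}}{\mbf{v}} - \inn{(z - \mbf{B})\mbf{v}}{\mbf{v}} \big\}.
\]
This is a maximum of affine functions that are $1$-Lipschitz for the operator norm, so it is convex and $1$-Lipschitz. If $\norm{\mbf{B}} \leq 3$, then $z - \mbf{B} \geq \mbf{I}$, and the unconstrained maximizer $\mbf{v} = (z - \mbf{B})^{-1}\mbf{x}$ lies in the unit ball. Hence, with the bounded continuous function $\varphi(t) = 1/(z - \min\{t, 3\})$,
\begin{equation}\label{eq:F}
  F(\mbf{B}) = \inn{(z - \mbf{B})^{-1}\mbf{x}}{\mbf{x}} = \int \varphi \, d\mu_{\mbf{B}}^{\mbf{x}} \qquad \text{whenever } \norm{\mbf{B}} \leq 3.
\end{equation}

The Hilbert--Schmidt norm dominates the operator norm, so $F(\mbf{H})$ is a convex $\sqrt{2/d}$-Lipschitz function of $(Y_{ij})_{i<j}$. Proposition \ref{prop:talagrand} gives
\[
  \pr\big(|F(\mbf{H}) - \E[F(\mbf{H})]| \geq \eta\big) \leq C\exp\big(-c\eta^2\sqrt{d}/2\big),
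\]
which is summable in $N$. Thus $F(\mbf{H}) - \E[F(\mbf{H})] \to 0$ almost surely. By \eqref{eq:F} and Lemma \ref{lem:norm}, also $\int \varphi \, d\mu_{\mbf{H}}^{\mbf{x}} - \E[F(\mbf{H})] \to 0$ almost surely. In particular, the numbers $\E[F(\mbf{H})]$ are bounded, and dominated convergence gives
\[
  \E[F(\mbf{H})] = \int \varphi \, d\E[\mu_{\mbf{H}}^{\mbf{x}}] + o(1).
\]
By Lemma \ref{lem:walks} with $p$ fixed, the moments of $\E[\mu_{\mbf{H}}^{\mbf{x}}]$ converge to those of $\mu$. So $\E[\mu_{\mbf{H}}^{\mbf{x}}] \to \mu$ weakly, and $\E[F(\mbf{H})] \to g(z)$. Since $|F(\mbf{\Xi}) - F(\mbf{H})| \leq \norm{\mbf{\Xi} - \mbf{H}}$, we conclude that $F(\mbf{\Xi}) \to g(z)$ almost surely.

Almost surely, then, every subsequential limit $\nu$ of $\mu_{\mbf{\Xi}}^{\mbf{x}}$ is a probability measure on $[-2,2]$ with $\int (z-t)^{-1}\,\nu(dt) = g(z)$ for all integers $z \geq 4$. Expanding in powers of $1/z$ shows that $\nu$ has the moments of $\mu$, so $\nu = \mu$.
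\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof_main}

The pair $(-\mbf{\Xi}, -\mbf{A})$ satisfies the same hypotheses as $(\mbf{\Xi}, \mbf{A})$, so we need only treat the upper edge. Write $\mbf{A} = \mbf{U}\mbf{\Theta}\mbf{U}^*$, where $\mbf{U}^*\mbf{U} = \mbf{I}_r$ and $\mbf{\Theta} = \operatorname{diag}(\theta_1, \ldots, \theta_r)$. Fix an outcome for which Lemma \ref{lem:norm} holds and Proposition \ref{prop:isotropic} holds both for $\mbf{U}$ and, for every $\ell$, for the first $\ell$ coordinate vectors. The rest of the argument is deterministic. For fixed $z > 2$, the resolvent $\mbf{R} = (z - \mbf{\Xi})^{-1}$ is positive definite for large $N$, and
\begin{equation}\label{eq:R}
  \limsup_N \norm{\mbf{R}} \leq \frac{1}{z-2}, \qquad \mbf{U}^*\mbf{R}\mbf{U} \to g(z)\mbf{I}_r, \qquad \mbf{U}^*\mbf{R}^2\mbf{U} \to h(z)\mbf{I}_r.
\end{equation}

\begin{proof}[Proof of \ref{B_values}]
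We have $\mbf{R}^{1/2}(\mbf{M} - z)\mbf{R}^{1/2} = \mbf{R}^{1/2}\mbf{U}\mbf{\Theta}\mbf{U}^*\mbf{R}^{1/2} - \mbf{I}$. By Sylvester's law of inertia, $\mbf{M}$ has as many eigenvalues above $z$ as $\mbf{R}^{1/2}\mbf{U}\mbf{\Theta}\mbf{U}^*\mbf{R}^{1/2}$ has above $1$. The nonzero eigenvalues of the latter matrix are those of $\mbf{\Theta}\mbf{U}^*\mbf{R}\mbf{U}$, which tends to $g(z)\mbf{\Theta}$. So, for all but finitely many $z > 2$, the number of eigenvalues of $\mbf{M}$ above $z$ is eventually
\[
  \#\{s : \theta_s g(z) > 1\} = \#\{s : \theta_s > 1 \text{ and } \theta_s + 1/\theta_s > z\}.
\]
This proves \ref{B_values} for $k \leq L$ and gives $\limsup_N \lambda_{N+1-k}(\mbf{M}) \leq 2$ for $k > L$.

For the matching lower bound, let $\eta > 0$, $f(t) = \max\{t - 2 + \eta, 0\}$, and $\ell = k + r$. The upper left $\ell \times \ell$ corner of $f(\mbf{\Xi})$ tends to a positive multiple of $\mbf{I}_\ell$, so $f(\mbf{\Xi})$ eventually has rank at least $\ell$. Then $\mbf{\Xi}$ has at least $k + r$ eigenvalues above $2 - \eta$. By Weyl's interlacing inequality, $\mbf{M}$ has at least $k$.
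\end{proof}

\begin{proof}[Proof of \ref{B_aligned} and \ref{B_orthogonal}]
Put $\lambda = \lambda_{N+1-k}(\mbf{M})$, $\mbf{m} = \mbf{m}_N^{(N+1-k)}$, and $\mbf{y} = \mbf{U}^*\mbf{m} \in \C^r$. Then $\norm{\mbf{y}} \leq 1$, and $\norm{P_\theta \mbf{m}}^2 = \sum_{s : \theta_s = \theta} |\mbf{y}(s)|^2$ for $\theta \neq 0$. Applying $\mbf{R}$ to the eigenvalue equation $\mbf{U}\mbf{\Theta}\mbf{y} = (\lambda - \mbf{\Xi})\mbf{m}$ gives
\begin{equation}\label{eq:eigenvector}
  \mbf{R}\mbf{U}\mbf{\Theta}\mbf{y} = \mbf{m} + (\lambda - z)\mbf{R}\mbf{m}.
\end{equation}
By \eqref{eq:R}, the squared norm of the left side is $h(z)\norm{\mbf{\Theta}\mbf{y}}^2 + o(1)$.

Suppose that $k \leq L$, and take $z = \theta + 1/\theta$ with $\theta = \theta_{r+1-k}$. By \ref{B_values}, the right side of \eqref{eq:eigenvector} is $\mbf{m} + o(1)$. Applying $\mbf{U}^*$ gives $\theta^{-1}\mbf{\Theta}\mbf{y} = \mbf{y} + o(1)$, so $\mbf{y}(s) \to 0$ whenever $\theta_s \neq \theta$. Taking norms in \eqref{eq:eigenvector} gives $h(z)\theta^2\norm{\mbf{y}}^2 \to 1$. Since $h(z) = 1/(\theta^2 - 1)$ by \eqref{eq:gh}, we obtain $\norm{\mbf{y}}^2 \to 1 - 1/\theta^2$. This proves \ref{B_aligned}.

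Suppose that $k > L$, so that $\lambda \to 2$. For every $z > 2$, the right side of \eqref{eq:eigenvector} has norm at most $2 + o(1)$ by \eqref{eq:R}. Hence $\limsup_N \norm{\mbf{\Theta}\mbf{y}}^2 \leq 4/h(z)$. As $z \downarrow 2$, we have $h(z) \to \infty$ by \eqref{eq:gh}. Since $\mbf{\Theta}$ is invertible, $\mbf{y} \to 0$. This proves \ref{B_orthogonal} and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{BCSvH24}

\bibitem[Au23]{Au23}
B.~Au, \emph{BBP phenomena for deformed random band matrices}, arXiv:2304.13047 (2023).

\bibitem[Aug16]{Aug16}
F.~Augeri, \emph{Large deviations principle for the largest eigenvalue of Wigner matrices without Gaussian tails}, Electron. J. Probab. \textbf{21} (2016); arXiv:1502.07983.

\bibitem[BBLM05]{BBLM05}
S.~Boucheron, O.~Bousquet, G.~Lugosi, and P.~Massart, \emph{Moment inequalities for functions of independent random variables}, Ann. Probab. \textbf{33} (2005), 514--560.

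\bibitem[BBP05]{BBP05}
J.~Baik, G.~Ben~Arous, and S.~P\'ech\'e, \emph{Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. \textbf{33} (2005), 1643--1697.

\bibitem[BCSvH24]{BCSvH24}
A.~S. Bandeira, G.~Cipolloni, D.~Schr\"oder, and R.~van Handel, \emph{Matrix concentration inequalities and free probability II. Two-sided bounds and applications}, arXiv:2406.11453 (2024).

\bibitem[BGN11]{BGN11}
F.~Benaych-Georges and R.~R. Nadakuditi, \emph{The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices}, Adv. Math. \textbf{227} (2011), 494--521.

\bibitem[BvH24]{BvH24}
T.~Brailovskaya and R.~van Handel, \emph{Universality and sharp matrix concentration inequalities}, Geom. Funct. Anal. \textbf{34} (2024), 1734--1838.

\bibitem[Cap13]{Cap13}
M.~Capitaine, \emph{Additive/multiplicative free subordination property and limiting eigenvectors of spiked additive deformations of Wigner matrices and spiked sample covariance matrices}, J. Theoret. Probab. \textbf{26} (2013), 595--648.

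\bibitem[CDMF09]{CDMF09}
M.~Capitaine, C.~Donati-Martin, and D.~F\'eral, \emph{The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations}, Ann. Probab. \textbf{37} (2009), 1--47.

\bibitem[FK81]{FK81}
Z.~F\"uredi and J.~Koml\'os, \emph{The eigenvalues of random symmetric matrices}, Combinatorica \textbf{1} (1981), 233--241.

\bibitem[GHLZ26]{GHLZ26}
R.~Geng, Z.~He, D.-Z. Liu, and G.~Zou, \emph{BBP transition for deformed inhomogeneous random matrices}, arXiv:2610.24796 (2026).

\bibitem[GLZ24]{GLZ24}
R.~Geng, D.-Z. Liu, and G.~Zou, \emph{Outliers for deformed inhomogeneous random matrices}, arXiv:2407.12182 (2024).

\bibitem[GZ00]{GZ00}
A.~Guionnet and O.~Zeitouni, \emph{Concentration of the spectral measure for large matrices}, Electron. Commun. Probab. \textbf{5} (2000), 119--136.

\bibitem[LvHY18]{LvHY18}
R.~Lata{\l}a, R.~van Handel, and P.~Youssef, \emph{The dimension-free structure of nonhomogeneous random matrices}, Invent. Math. \textbf{214} (2018), 1031--1080.

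\bibitem[Noi21]{Noi21}
N.~Noiry, \emph{Spectral measures of spiked random matrices}, J. Theoret. Probab. \textbf{34} (2021), 923--952.

\bibitem[P\'ec06]{Pec06}
S.~P\'ech\'e, \emph{The largest eigenvalue of small rank perturbations of Hermitian random matrices}, Probab. Theory Related Fields \textbf{134} (2006), 127--173.

\bibitem[Tal95]{Tal95}
M.~Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{81} (1995), 73--205.

\bibitem[Tao12]{Tao12}
T.~Tao, \emph{Topics in random matrix theory}, Graduate Studies in Mathematics, vol.~132, American Mathematical Society, 2012.

\bibitem[Vu07]{Vu07}
V.~H. Vu, \emph{Spectral norm of random matrices}, Combinatorica \textbf{27} (2007), 721--736.

\end{thebibliography}

\end{document}
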